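\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\OPT}{\mbox{\sc Opt}}
\newcommand{\SENT}{\mbox{\sc Sentinel}}
\newcommand{\SWEEP}{\mbox{\sc Sweep}}
\newcommand{\RETURN}{\mbox{\sc Return}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\RR}{\mathcal{RR}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{\Large On-Line Paging on Arbitrary Directed Access Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An access graph models locality of reference by specifying which pages may be requested right after which. An on-line paging algorithm is {\em strongly competitive} if, on every graph, its competitive ratio is within a constant factor of the best possible for that graph. Efficient algorithms of this kind have been known for undirected graphs since the 1990s. For directed graphs, which model the flow of control in a program, they have been known only in special cases.

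We settle the directed case for randomized algorithms. For every directed graph and cache size $k$, the optimal randomized ratio is $\Theta(\log\beta)$, where $\beta$ is an explicit combinatorial parameter. A polynomial-time algorithm attains this ratio with no additive term.

A variant that is not given the graph, and stores only $O(k^2)$ page names, loses an additive $O(\log\log k)$ in the ratio. A deterministic variant has ratio at most quadratic in the optimal deterministic ratio.
\end{abstract}

\section{Introduction and Background}

In the {\em paging problem}, a sequence $\sigma$ of page requests is served using a cache that holds at most $k$ pages and is initially empty. A page must be in the cache when its request is served. An algorithm may load and evict pages at any time, and its {\em cost} is the number of loads. An {\em on-line} algorithm serves each request without knowing the later ones. We write $A(\sigma)$ for the expected cost of algorithm $A$, and $\OPT(\sigma)$ for the least possible cost.

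On unrestricted sequences, the optimal competitive ratio is $k$ for deterministic algorithms \cite{ST} and $\Theta(\log k)$ for randomized ones \cite{FKLMSY}. Real sequences are far from unrestricted. In the {\em diffuse adversary} framework of Koutsoupias and Papadimitriou \cite{KP}, the input is drawn from an unknown member of a known class $\Delta$ of distributions. Each class raises two questions: what is the optimal ratio, and which algorithm attains it? For the class in which no request has conditional probability above $\epsilon$, they proved that least-recently-used is an optimal deterministic algorithm, and Young \cite{Young} found the optimal ratios up to a factor of about two.

That class describes uncertainty, and it treats all pages alike. We ask the same two questions for the classes that describe the structure of a program. Following Borodin, Irani, Raghavan and Schieber \cite{BIRS}, let $G$ be a finite directed graph on the pages, called the {\em access graph}. A sequence {\em conforms} to $G$ if every two consecutive distinct requests form an arc. An algorithm $A$ is {\em $c$-competitive on $G$} if, for some constant $b$,
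\[ A(\sigma)\le c\cdot\OPT(\sigma)+b \qquad\mbox{for every conforming }\sigma .\]
Equivalently, this holds in expectation for every distribution on conforming sequences. If $b=0$, the algorithm is {\em strictly} $c$-competitive. Let $\R(G)$ and $\RR(G)$ be the infima of the values $c\ge1$ achievable by deterministic and by randomized on-line algorithms, with no limit on computation. The cache size is implicit throughout. The goal is one efficient algorithm that is {\em strongly competitive}, meaning that its ratio is within an absolute constant factor of the optimum for all $G$ and $k$.

This goal has been reached for undirected graphs, that is, graphs in which every arc comes with its reverse. Borodin et al.\ \cite{BIRS} proposed the deterministic algorithm {\sc Far}, and Irani, Karlin and Phillips \cite{IKP} proved it strongly competitive. Fiat and Karlin \cite{FK} gave a strongly competitive randomized algorithm. Fiat and Mendel \cite{FM} obtained both guarantees without advance knowledge of the graph.

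For directed graphs, Irani et al.\ \cite{IKP} gave a strongly competitive algorithm for a subclass that models structured programs. These papers leave general directed graphs open. We know of no earlier characterization of $\RR(G)$ for them, and of no efficient algorithm with a strict guarantee within a factor $o(\log k)$ of it. Markov paging \cite{KPR,LPR,PV} does allow directed transitions, but there the algorithm faces one known distribution instead of an adversary.

Our bounds use the following parameter. Call a set of pages {\em strong} if it induces a strongly connected subgraph of $G$. A {\em region} is a strong set $H$ with more than $k$ pages, and its {\em excess} is $\ex(H)=|H|-k$. Fix a region $H$ and a {\em root} $r\in H$. For $u,v\in H$, say that $u$ {\em forces} $v$ if every strong subset of $H$ containing $r$ and $u$ also contains $v$. This relation is reflexive and transitive. A {\em chain} is a set in which, of any two pages, one forces the other. The {\em height} $\hgt(U)$ of a set $U\subseteq H$ is the size of its largest chain. The {\em breadth} $\beta=\beta(G,k)$ is the least number $\beta\ge2$ such that
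\begin{equation}\label{breadth}
|U|\;\le\;\beta\,\bigl(\hgt(U)+\ex(H)\bigr)
\end{equation}
for every region $H$, every root $r\in H$ and every $U\subseteq H$.

Logarithms are to base two, and all implied constants are absolute.

\begin{theorem}\label{main}
For every directed access graph $G$ and every cache size $k$,
\[ \RR(G)=\Theta(\log\beta). \]
Moreover, there are on-line algorithms, using time polynomial in the size of $G$ per request, with the following strict competitive ratios.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|}\hline
algorithm & strict ratio on $G$\\ \hline\hline
randomized, given $G$ & $O(\RR(G))$\\ \hline
deterministic, given $G$ & $O(\R(G)\cdot\RR(G))$\\ \hline
randomized, not given $G$, storing $O(k^2)$ page names & $O(\RR(G)+\log\log 4k)$\\ \hline
\end{tabular}
\end{center}
\end{theorem}

The formula and the first row are the main result. Strictness matters here. As Fiat and Mendel point out \cite{FM}, a large enough additive term would let an algorithm spread an exponential computation over a long prefix of the input.

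The second row is $O(\R(G)^2)$, so it is bounded whenever the optimal deterministic ratio is. It falls short of strong competitiveness, which remains open for deterministic algorithms on directed graphs.

Some examples show how breadth behaves. A complete graph on more than $k$ pages has $\beta=\Theta(k)$, which recovers the classical ratio. An undirected cycle on $k+e$ pages, $e\ge1$, has $\beta=\Theta(1+k/e)$. On a directed cycle every page forces every other, so $\beta=2$.

\section{Technical Overview}

\subsection{Phases and the Cost of the Optimum}

We bound $\OPT$ by the standard phase argument \cite{FKLMSY,Young}. Cut $\sigma$ greedily into {\em phases}, each a maximal interval in which at most $k$ distinct pages are requested. Let $P_\ell$ be the set of pages requested in phase $\ell$, with $P_\ell=\emptyset$ for $\ell\le0$. Define
\[ m_\ell=|P_\ell\setminus P_{\ell-1}|,\qquad \mu_\ell=m_{\ell-2}+m_{\ell-1}+m_\ell .\]

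\begin{lemma}[\cite{FKLMSY}]\label{phases}
$\sum_\ell m_\ell\le 2\,\OPT(\sigma)$, and hence $\sum_\ell\mu_\ell\le6\,\OPT(\sigma)$.
\end{lemma}
\begin{proof}
Phase 1 requires $m_1$ loads. For $\ell\ge2$, phases $\ell-1$ and $\ell$ together request $k+m_\ell$ distinct pages, so they require $m_\ell$ loads. Adding these bounds counts each load at most twice.
\end{proof}

It therefore suffices to pay $O(\mu_\ell\log\beta)$ in phase $\ell$.

\subsection{The Role of Breadth}

The preceding phases supply a region $H$ of excess at most $g$, where $g$ estimates $\mu_\ell$. The algorithm leaves $2g$ pages of $H$ out of the cache. If these are kept at random among the unrequested pages of a set $X$, it costs only $O(g\log(|X|/g))$ to wait until nearly all of $X$ has been requested. So we look for a set $X$ of size $\beta^{O(1)}g$ such that any closed walk that visits nearly all of $X$ misses only $\beta^{O(1)}g$ pages of $H$. Those few pages can then be handled in the same way.

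There are two obstacles. First, the requests need not form a closed walk. We close the walk by evicting pages near its starting point and waiting for one of them to be requested. (In particular, ours is not a marking algorithm.) Second, the walk may use up to $g$ pages outside $H$ as shortcuts, and $X$ must work for every choice of shortcuts. We cover most of $H$ by $O(\beta)$ paths, cut them into blocks, and take a minimal family of blocks such that no walk can meet them all and avoid another block. If this family were large, a few shortcuts could be combined into a region violating (\ref{breadth}).

For the lower bound, the adversary takes a large set $U$ of small height. Using the structure of dominator trees, it finds a closed walk that requests, in expectation, a constant fraction of the pages missing from the cache, while avoiding a constant fraction of $U$. It can do this $\Omega(\log\beta)$ times while requesting at most $k$ distinct pages.

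\section{Upper Bound for Randomized Algorithms}\label{upper}

This section describes the algorithm \SENT{} and proves the following bound. The algorithm never needs the value of $\beta$.

\begin{lemma}\label{ub}
The expected cost of \SENT{} in phase $\ell$ is $O(\mu_\ell\log\beta)$.
\end{lemma}

\subsection{The Algorithm}

When a phase $\ell$ is over, the algorithm resets its cache to $P_\ell$. By {\em flush mode} we mean keeping in the cache, for the rest of the current phase, exactly the pages requested so far in that phase. This costs at most $|P_\ell|\le k$, whenever it begins. Phases 1, 2 and 3 are served in flush mode, each at cost at most $m_1\le\mu_\ell$.

Now let $\ell\ge4$ and $g_0=m_{\ell-2}+m_{\ell-1}$. If $4g_0\ge k$, use flush mode. Otherwise, phases $\ell-3$, $\ell-2$ and $\ell-1$ request at most $k+g_0<2k$ pages in all, so $P_{\ell-3}$ meets $P_{\ell-1}$. These phases therefore contain a closed walk that includes all of phase $\ell-2$ and the first request of phase $\ell-1$. That request is not in $P_{\ell-2}$. In the graph of arcs traversed during the three phases, let $H$ be the strongly connected component containing $P_{\ell-2}$. Then $H$ is a region, and
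\[ \ex(H)\le g_0,\qquad |H\setminus P_{\ell-1}|\le g_0,\qquad |P_\ell\setminus H|\le m_{\ell-1}+m_\ell .\]
Call the pages outside $H$ {\em foreign}.

The phase is divided into {\em epochs}, with guesses $g=g_0,2g_0,4g_0,\ldots$. The epoch with guess $g$ ends just before the $(g+1)$st distinct foreign page of the phase is served, or when the phase ends. If a guess reaches $k/4$, the algorithm enters flush mode. Every guess is at most $2\mu_\ell$.

During an epoch, the cache holds the foreign pages requested so far in the phase, and all of $H$ except for $2g$ pages called {\em holes}. This is at most $g+(k+g)-2g=k$ pages. When a hole is requested it is loaded, and another page of $H$ becomes a hole, chosen arbitrarily unless we say otherwise. A page of $H$ is {\em unseen} if it has not been requested in the current epoch.

An epoch performs the following steps, and abandons them if it ends first.
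\begin{enumerate}
\item Place the holes arbitrarily and wait for a request to a page of $H$. Make this page the root $r$.
\item Compute a set $X\subseteq H$, as described in Section~\ref{choose}.
\item Run $\SWEEP(X)$.
\item Run \RETURN.
\item Run $\SWEEP(H)$.
\item Enter flush mode. The phase has no further epochs.
\end{enumerate}

\paragraph{\SWEEP$(X)$.}
This is the randomized marking algorithm \cite{FKLMSY} confined to $X$. If at most $2g$ pages of $X$ are unseen, do nothing. Otherwise move the holes to a uniformly random set of $2g$ unseen pages of $X$. Replace each requested hole by a uniformly random unseen page of $X$ that is not a hole. Stop when only $2g$ pages of $X$ are unseen.

Condition on all random choices made before the call. By symmetry, the holes remain a uniformly random subset of the unseen pages of $X$. When $i$ such pages remain, the next one requested is therefore a hole with probability $2g/i$. If there are $u$ of them initially, the expected cost is at most
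\begin{equation}\label{sweep}
2g+\sum_{i=2g+1}^{u}\frac{2g}{i}\;=\;O\bigl(g\log(2+u/g)\bigr).
\end{equation}

\paragraph{\RETURN.}
Let $Z$ consist of the first $2g$ pages found by a backward breadth-first search from $r$ in $H$, using the arcs that defined $H$. Every page of $Z$ has a path to $r$ inside $Z$. Move the holes to $Z$, and wait until some $z\in Z$ is requested. This costs at most $2g+1$.

The resulting {\em tour} $S$ is the set of pages requested from the request to $r$ in step~1 up to now, together with a path from $z$ to $r$ inside $Z$. The tour is strong, contains $r$, and has at most $g$ foreign pages. All pages of $H\setminus S$ are unseen, and at most $2g$ other pages are.

\subsection{Choosing the Set $X$}\label{choose}

We use the Greene--Kleitman theorem \cite{GK}: in a finite partial order, the largest size of a set with no chain of $g+1$ elements equals the minimum of $\sum_C\min\{|C|,g\}$ over all partitions into chains $C$. A minimizing partition can be found in polynomial time by minimum-cost flow \cite{Frank}.

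\begin{lemma}\label{cover}
In polynomial time one can find at most $4\beta$ simple paths in $H$, each starting or ending at $r$, that cover all but at most $2\beta g$ pages of $H$.
\end{lemma}
\begin{proof}
The forcing relation can be computed from the strongly connected components of the graphs $H-v$. Make it a partial order by ordering each class of mutually forcing pages linearly. This does not change the chains. By (\ref{breadth}), a set of height at most $g$ has at most $2\beta g$ pages. So we can find a chain partition with $\sum_C\min\{|C|,g\}\le2\beta g$.

The chains with fewer than $g$ pages contain at most $2\beta g$ pages in total, and there are at most $2\beta$ other chains. Each of the latter has a page $u$ that forces the whole chain. A path from $r$ to $u$ and a path from $u$ to $r$ together form a strong set, so they cover the chain.
\end{proof}

Fix these paths and an integer $h>2g$. Cut each path into consecutive {\em blocks} of $h$ pages, leaving fewer than $h$ pages at its end. A tour that meets every block misses few pages:

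\begin{lemma}\label{missed}
If a tour $S$ meets every block, then $|H\setminus S|\le17\beta^2h$.
\end{lemma}
\begin{proof}
We work in the region $H\cup S$, rooted at $r$. Its excess is at most $2g<h$. Fix one of the paths, and call its maximal subpaths disjoint from $S$ {\em gaps}. A gap contains no block, so it has fewer than $2h$ pages.

One end of the path is $r\in S$. Hence all gaps but at most one are both preceded and followed by a page of $S$. Let $U$ be the union of these inner gaps. Adding any one inner gap to $S$ gives a strong set, so no page of an inner gap forces a page of another. Thus $\hgt(U)<2h$, and (\ref{breadth}) gives $|U|\le3\beta h$.

So $S$ misses at most $3\beta h+2h\le4\beta h$ pages of each path. In all, it misses at most $16\beta^2h+2\beta g\le 17\beta^2h$ pages of $H$.
\end{proof}

Next we find a few blocks such that meeting them implies meeting all blocks. Call a set $T$ of pages of $G$ {\em admissible} if each page of $T$ has, inside $T$, a path from $r$ and a path to $r$, each with at most $g$ foreign pages. Every tour is admissible.

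A union of admissible sets is admissible. So for each block $B$ there is a largest admissible set $K(B)$ disjoint from $B$, possibly empty. To compute it, start with all pages outside $B$ and repeatedly delete a page that violates the definition. Each test takes two shortest-path computations.

Write $B\to B'$ if every admissible set that meets $B$ also meets $B'$. This relation is reflexive and transitive, and it holds exactly when $B\cap K(B')=\emptyset$. For each path, choose an inclusion-minimal family of its blocks such that every block $B'$ of that path satisfies $B\to B'$ for some $B$ in the family. Call the chosen blocks {\em sentinels}. By minimality and transitivity, $B\to B'$ never holds for distinct sentinels of the same path.

\begin{lemma}\label{few}
If $h\ge21\beta g$, then each path has at most $5\beta$ sentinels.
\end{lemma}
\begin{proof}
Let $t=\lfloor2\beta\rfloor+1$, so that $2\beta<t\le5\beta/2$. Suppose that a path has distinct sentinels $B_1,\ldots,B_{2t+1}$, in this order.

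For each even $j$, the set $K(B_j)$ meets each of $B_1$, $B_{j-1}$, $B_{j+1}$ and $B_{2t+1}$. Choose a page in each of these four intersections, and take its two paths from the definition of admissibility. The union $W_j$ of the eight paths is strong, contains $r$, avoids $B_j$, and has at most $8g$ foreign pages. Hence
\[ H'=H\cup W_2\cup W_4\cup\cdots\cup W_{2t} \]
is a region of excess at most $(8t+1)g\le21\beta g\le h$. Root it at $r$.

Let $i\ne j$ be even. If $i<j$, then $B_i$ lies strictly between $B_1$ and $B_{j-1}$. Add to $W_j$ the part of the path that runs from its chosen page in $B_1$ to its chosen page in $B_{j-1}$. The result is a strong subset of $H'$ that contains $r$ and all of $B_i$, and avoids $B_j$. If $i>j$, do the same with $B_{j+1}$ and $B_{2t+1}$. In either case, no page of $B_i$ forces a page of $B_j$ in $H'$.

The union of the $t$ even-numbered blocks thus has height at most $h$ in $H'$. By (\ref{breadth}), $th\le2\beta h$, a contradiction. So the path has at most $2t\le5\beta$ sentinels.
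\end{proof}

Let $X_h$ be the union of the sentinels of all the paths. Step~2 tries every integer $h$ with $2g<h\le|H|+1$, picks one that minimizes $h+|X_h|$, and sets $X=X_h$. For the candidate $h=\min\{\lceil21\beta g\rceil,|H|+1\}$, either Lemma~\ref{few} applies or there are no blocks, so $|X_h|\le20\beta^2h$. The chosen value therefore satisfies
\begin{equation}\label{size}
h+|X|=O(\beta^3g).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{ub}]
Loading foreign pages costs at most $\mu_\ell$ over the phase. Entering flush mode because a guess reached $k/4$ costs at most $k\le8\mu_\ell$. We bound the remaining cost of an epoch with guess $g$.

Step~1 costs $O(g)$, because at most $g$ pages of $H$ are absent when the epoch begins. By (\ref{sweep}) and (\ref{size}), step~3 costs $O(g\log\beta)$. Step~4 costs $O(g)$.

After step~3, at most $2g$ pages of $X$ are unseen. Each sentinel has $h>2g$ pages, so the tour of step~4 meets every sentinel. Being admissible, it meets every block. By Lemma~\ref{missed} and (\ref{size}), only $O(\beta^5g)$ pages are then unseen. So step~5 costs $O(g\log\beta)$.

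In step~6, the only pages of $H$ that can be loaded are the $2g$ holes and the at most $2g$ unseen pages. If the phase ends before step~6, resetting the cache to $P_\ell$ costs at most $2g$.

Thus the epoch costs $O(g\log\beta)$ in expectation. The guesses sum to at most $4\mu_\ell$, and the lemma follows.
\end{proof}

By Lemma~\ref{phases}, \SENT{} is strictly $O(\log\beta)$-competitive.

\section{Lower Bound for Randomized Algorithms}

The next lemma completes the proof of the formula and the first row of Theorem~\ref{main}. It extends to directed graphs the logarithmic lower bounds known for the leaves of undirected trees \cite{BIRS} and for undirected paths attached at both ends to a connected subgraph \cite{IKP,FK}.

\begin{lemma}\label{lb}
$\RR(G)\ge(\log\beta)/10$.
\end{lemma}

We need two preliminary facts.

\begin{lemma}\label{rounds}
Let $H$ be a region with root $r$ and excess $e$, and let $A$ be $c$-competitive on $G$. Suppose that every conforming sequence ending at $r$ can be extended by a closed walk in $H$ that omits at least $e$ pages of $H$ and costs $A$ at least $L$ in expectation. Then $c\ge L/e$.
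\end{lemma}
\begin{proof}
Concatenate $n$ such walks. Each lies in a $k$-subset of $H$, and changing one such subset into another takes at most $e$ loads. So $nL\le c(k+ne)+b$ for all $n$.
\end{proof}

In a region with root $r$, a page $v$ {\em dominates} $w$ if every path from $r$ to $w$ in the region contains $v$. Domination is the ancestor relation of a tree rooted at $r$, the {\em dominator tree}. A page forces all its ancestors in this tree.

Georgiadis and Tarjan \cite{GT} proved that, in any directed graph whose vertices are all reachable from $r$, the dominator tree has a {\em low-high order}. This is a depth-first preorder $<$ of the tree such that each $y\ne r$ has either
\begin{itemize}
\item an entering arc from its parent, or
\item entering arcs from vertices $u$ and $w$, where $u<y<w$ and $w$ is not a descendant of $y$.
\end{itemize}

\begin{lemma}\label{split}
Let $H$ be a region with root $r$, let $x$ be a nonnegative weight function on $H$, and let $Y\subseteq H$ have height at most $h$. Then there is a set $F\subseteq H$ containing $r$ such that every page of $F$ is reachable from $r$ inside $F$, and
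\[ x(F)\ge x(H)/2,\qquad |Y\setminus F|+h\ge(|Y|+h)/2 .\]
The same holds with ``can reach $r$'' in place of ``is reachable from $r$''.
\end{lemma}
\begin{proof}
Take a low-high order, and let $v$ be the first page such that $x(\{y:y\le v\})\ge x(H)/2$. Let $C$ be the set of ancestors of $v$, including $v$, and put
\[ F_1=\{y:y\le v\},\qquad F_2=\{y:y\ge v\}\cup C .\]
Both sets have weight at least $x(H)/2$. Their intersection is the chain $C$, so $|Y\setminus F_1|+|Y\setminus F_2|\ge|Y|-h$. Hence one of them satisfies both inequalities. It remains to check reachability.

Every $y\ne r$ has an entering arc from an earlier page, which settles $F_1$. For $F_2$, give each $y\ne r$ an in-neighbor $p(y)$ that is either its parent or a later non-descendant. In both cases $p(y)$ precedes $y$ in the preorder obtained by reversing the order of the children at every vertex. So iterating $p$ leads to $r$, and it suffices to show that $p$ maps $F_2\setminus\{r\}$ into $F_2$.

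Suppose $y\ge v$. Pages later than $y$ are in $F_2$. If the parent of $y$ precedes $v$, then it is an ancestor of $v$, because its descendants are consecutive. So the parent is in $F_2$ as well. Now suppose $y\in C$. Its parent is in $C$, and its later non-descendants all come after $v$.

The last statement follows by reversing all arcs, which does not change the forcing relation.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lb}]
We may assume $\beta\ge4$. Take $H$, $r$ and $U$ with $|U|=\beta(h+e)$, where $h=\hgt(U)$ and $e=\ex(H)$. Fix a randomized algorithm and a conforming sequence ending at $r$. We extend the sequence by $t=\lfloor\log_4\beta\rfloor$ closed walks, maintaining a set $Y$ that they all avoid. Initially $Y=U$.

To construct the next walk, let $x(v)$ be the probability that $v\in H$ is absent from the cache after the sequence built so far. Then $x(H)\ge e$. Apply Lemma~\ref{split} to $x$ and $Y$ to get a set $F$. Then apply its reversed form to $Y\setminus F$, with the weights outside $F$ set to zero, to get a set $F'$. With $Y'=Y\setminus(F\cup F')$, we have
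\[ x(F\cap F')\ge e/4,\qquad |Y'|+h\ge(|Y|+h)/4 .\]
For each $v\in F\cap F'$ in turn, walk from $r$ to $v$ inside $F$ and back to $r$ inside $F'$. This costs the algorithm at least $e/4$ in expectation, and it avoids $Y'$. Replace $Y$ by $Y'$. The construction uses only probabilities, so the sequence does not depend on the algorithm's random choices.

After $t$ walks, $|Y|+h\ge|U|/4^t\ge h+e$. So together the walks omit at least $e$ pages and cost at least $te/4$. Lemma~\ref{rounds} gives $\RR(G)\ge t/4$. Since $\RR(G)\ge1$, we get $\log\beta<2t+2\le10\,\RR(G)$.
\end{proof}

\section{Deterministic Strategies}

\SENT{} uses randomness only in \SWEEP. Its analysis uses only the cost bound (\ref{sweep}) and the fact that \SWEEP{} leaves at most $2g$ pages of its argument unseen. Write $\R=\R(G)$. The next lemma therefore gives a deterministic algorithm with strict ratio $O(\R\log\beta)$. With Lemma~\ref{lb}, this is the second row of Theorem~\ref{main}.

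\begin{lemma}\label{dsweep}
There is a deterministic polynomial-time replacement for $\SWEEP(X)$ that costs $O(\R g\log(2+u/g))$, where $u$ is the initial number of unseen pages of $X$.
\end{lemma}

The proof relies on a lower bound for deterministic algorithms.

\begin{lemma}\label{dlb}
Let $H'$ be a region of excess $e$, let $S\subseteq H'$ be nonempty and strong, let $Y\subseteq H'\setminus S$, and let $D\ge1$. Suppose that every page of $H'$ has, in $H'$, a path from $S$ and a path to $S$, each containing at most $D$ pages of $Y$. Then $|Y|\le5De\R$.
\end{lemma}
\begin{proof}
Assume $|Y|\ge e$. Fix a root in $S$ and a deterministic algorithm. Some page of $H'$ is always absent from its cache. The adversary can walk from the root to that page and back, visiting at most $2D$ pages of $Y$. After $L=\lfloor(|Y|-e)/(2D)\rfloor$ such trips, at least $e$ pages of $Y$ remain unvisited. Lemma~\ref{rounds} gives $L\le e\R$. Hence $|Y|\le e+2D(e\R+1)\le5De\R$.
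\end{proof}

\begin{proof}[Proof of Lemma~\ref{dsweep}]
If $u\le2g$, do nothing. Otherwise fix a spanning out-tree and a spanning in-tree of $H$, both rooted at $r$. We run one {\em trial} for each $D=D_0,D_0/2,\ldots,1$, where $D_0$ is the least power of two that is at least $u/g$.

Let $Y$ be the set of unseen pages of $X$ when a trial begins. In each tree, define the depth of a page to be the number of its ancestors in $Y$, counting the page itself. Select the pages of $Y$ whose depth lies in the least populated residue class modulo $D$. Let $N$ be the union of the two selections, so $|N|\le2|Y|/D$.

For $v\ne r$, call the two tree paths that join $v$ to its nearest proper ancestors in $N\cup\{r\}$ the {\em segments} of $v$. Apart from that ancestor, each segment has at most $D$ pages of $Y$.

The trial runs $\SWEEP(N)$, with arbitrary choices in place of random ones, and then runs \RETURN. It costs $|N|+O(g)$. We claim that it leaves at most $16Dg\R$ pages of $Y$ unseen.

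Let $S_0$ be the tour. It omits at most $2g$ pages of $N$. Form $S$ by adding to $S_0$ both segments of each omitted page. By induction down each tree, every page of $N$ is reachable from $r$, and can reach $r$, inside $S$. Each added segment joins two pages of $N\cup\{r\}$, so $S$ is strong. Since $S$ contains $N\cup\{r\}$, the segments show that Lemma~\ref{dlb} applies to $Y\setminus S$ in the region $H\cup S$, whose excess is at most $2g$. Thus $|Y\setminus S|\le10Dg\R$. Also, $S\setminus S_0$ contains at most $4Dg$ pages of $Y$, and $S_0$ contains at most $2g$ unseen pages. This proves the claim.

In the first trial, $|N|\le2g$. By the claim, $|N|\le64g\R$ in each later trial. In the last trial $N=Y$, so at most $2g$ pages of $X$ remain unseen. There are $O(\log(2+u/g))$ trials, and none of them uses the value of $\R$.
\end{proof}

\section{Paging without the Graph}

\SENT{} consults $G$ only in step~2. To prove the last row of Theorem~\ref{main}, we replace that step by sampling from the pages that recent tours have missed. The resulting algorithm is {\em truly on-line} in the sense of Fiat and Mendel \cite{FM}.

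Let $J=\lceil\log k\rceil+1$. For each {\em scale} $s\in\{2,4,\ldots,2^J\}$, group the phases into {\em $s$-windows}. A window closes after the first phase that brings its total of the numbers $m_\ell$ to at least $s$. The algorithm keeps a set $V_s$, which is emptied at the start of each $s$-window. Two steps change.
\begin{itemize}
\item In step~2, for each scale $s$, put each page of $V_s\cap H$ into $X$ independently with probability $\min\{1,64gJ/s\}$.
\item After step~4, let $Y=H\setminus S$, where $S$ is the tour. If $|Y|>2g$, add the pages of $Y$ to $V_s$ for the scale $s$ with $s/2<|Y|\le s$.
\end{itemize}

\begin{lemma}\label{memory}
At all times, $|V_s|\le\min\{k+3s,\,14\beta s\}$.
\end{lemma}
\begin{proof}
Consider the epochs of the current $s$-window that have added to $V_s$, assuming there are any. Each has $g<s$. Let $\ell$ and $\ell'$ be the first and last phases containing such an epoch, and let $H^*\supseteq V_s$ be the union of the sets $H\cup S$ of these epochs.

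Apart from fewer than $s$ foreign pages of phase $\ell'$, the set $H^*$ lies in $P_{\ell-3}\cup\cdots\cup P_{\ell'-1}$. We have $m_{\ell-2}+m_{\ell-1}<s$, since this is the first guess of phase $\ell$. We also have $m_\ell+\cdots+m_{\ell'-1}<s$, since the window did not close before phase $\ell'$. So $|H^*|\le k+3s$. This proves the lemma if $k\le5s$.

Suppose $k>5s$. Each of the tours has more than $k-s>|H^*|/2$ pages, so any two of them meet. Hence $H^*$ is a region of excess at most $3s$, and each tour omits at most $4s$ of its pages.

For a root $\rho\in H^*$, let $U_\rho$ be the union of the sets $H^*\setminus S$ over those tours $S$ that contain $\rho$. If such a tour omits $v$, it omits every page that forces $v$. A chain has a page forced by all its members, so every chain in $U_\rho$ is omitted by a single tour. Thus $\hgt(U_\rho)\le4s$, and (\ref{breadth}) gives $|U_\rho|\le7\beta s$. Each page of $V_s$ is omitted by some tour, so it lies in $U_\rho$ for at least half of the roots $\rho$. Averaging over $\rho$ gives $|V_s|\le14\beta s$.
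\end{proof}

The sets $V_s$ hold $O(kJ)$ pages in all. Storing them, the arcs traversed in the current and three preceding phases, and the state of the epoch takes $O(k^2)$ page names.

\begin{lemma}
The modified algorithm is strictly $O(\log\beta+\log J)$-competitive.
\end{lemma}
\begin{proof}
Only steps 3 and 5 need a new analysis. By Lemma~\ref{memory}, $\E|X|=O(\beta gJ^2)$. By (\ref{sweep}) and concavity, step~3 has expected cost $O(g\log(\beta J))$.

For step~5, condition on the history before the epoch. Order $H$ by time of first request from the start of the epoch on, putting pages that are never requested last. This order does not depend on the sampling, and the unseen pages always form a suffix of it. For each scale $s\ge64gJ$ with $|V_s\cap H|\ge s/4$, let $L_s$ consist of the last $s/4$ pages of $V_s\cap H$. Call the epoch {\em good} if $|X\cap L_s|>2g$ for all these scales.

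The sample at scale $s$ contains $16gJ$ pages of $L_s$ in expectation. By Chernoff's bound, the epoch fails to be good with probability at most $Je^{-2gJ}\le1/J$. Whatever precedes it, step~5 has expected cost $O(gJ)$. So this event contributes $O(g)$ to the expected cost of the epoch.

Now consider a good epoch that reaches step~5. If $|Y|\le64\beta gJ^2$, the step costs $O(g\log(\beta J))$. As in Section~\ref{upper}, all the costs counted so far sum to $O(\log(\beta J))\cdot\OPT(\sigma)$.

Otherwise, $Y$ is added to $V_s$ for some $s>64\beta gJ^2$. Before the addition, fewer than $s/4$ pages of $V_s$ are unseen: either $|V_s\cap H|<s/4$, or some page of $L_s$ was requested by the end of step~3. All pages of $Y$ are unseen and $|Y|>s/2$, so $V_s$ grows by more than $s/4$. By Lemma~\ref{memory}, this happens at most $56\beta$ times in an $s$-window. Each time, step~5 has expected cost $O(gJ)=O(s/(\beta J))$. These epochs therefore cost $O(s/J)$ per $s$-window.

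There are at most $1+\sum_\ell m_\ell/s$ windows at scale $s$. Summing over the $J$ scales gives $O(k+\sum_\ell m_\ell)$. This is $O(\OPT(\sigma))$ by Lemma~\ref{phases}, since epochs occur only if $m_1=k$.
\end{proof}

Together with Lemma~\ref{lb}, this completes the proof of Theorem~\ref{main}.

\end{document}
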